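# The limit law of the maximum degree in random planar, series-parallel and outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of the maximum degree $\Delta_n$ of a uniform random labelled planar, series-parallel or outerplanar graph, and of the connected and 2-connected versions of these models. The numbers of vertices of the largest degrees are approximated by independent Poisson variables, with polynomially small error in total variation. Hence $\Delta_n$ is asymptotically a discretised Gumbel variable, and we obtain its mean up to $o(1)$. For planar graphs this gives $\Delta_n=c\log n-\frac c2\log\log n+O_{\mathbb P}(1)$, where the best previous estimate was $c\log n+O(\log\log n)$.

## 1. Introduction

Graphs are simple and labelled. We consider three *families*: planar, series-parallel (SP, meaning no $K_4$ minor) and outerplanar graphs. Each family gives three *classes*: all its members, the connected ones and the 2-connected ones.

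Fix one of these nine classes and let $\mathsf G_n$ be a uniform random member on $\{1,\dots,n\}$. Let $\Delta_n$ be its maximum degree and $N_k$ its number of vertices of degree $k$. Drmota, Giménez and Noy [8] proved that $d_{n,k}=\mathbb P(\deg 1=k)$ has a limit $d_k$ as $n\to\infty$, and that
$$d_k\sim a\,k^{\alpha}e^{b\sqrt k}q^k\qquad(k\to\infty)\tag{1.1}$$
with $a>0$ and the following constants. We put $c=1/\log(1/q)$ and $\bar d_k=\sum_{j\ge k}d_j$.

| class | $q$ | $c$ | $\alpha$ | $b$ |
|---|---|---|---|---|
| planar (all three classes) | 0.67345 | 2.5295 | $-1/2$ | 0 |
| SP, all or connected | 0.75042 | 3.4828 | $-3/2$ | 0 |
| SP, 2-connected | 0.76204 | 3.6798 | $-3/2$ | 0 |
| outerplanar, all or connected | 0.38081 | 1.0358 | $1/4$ | 0.947 |
| outerplanar, 2-connected | $\sqrt2-1$ | 1.1346 | $1$ | 0 |

### Previous results

* For SP and outerplanar graphs, Drmota, Giménez and Noy [9] proved that $\Delta_n/\log n\to c$ in probability and $\mathbb E\Delta_n\sim c\log n$, confirming a conjecture from [2].
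* For planar graphs, McDiarmid and Reed [17] proved that $\Delta_n=\Theta(\log n)$ with high probability. Drmota, Giménez, Noy, Panagiotou and Steger [10] sharpened this to $|\Delta_n-c\log n|=O(\log\log n)$.
* For polygon dissections, equivalently 2-connected outerplanar graphs, Rivera-Lopez and Rizzolo [21] proved concentration around $c\log n+c\log\log n$, as conjectured by Curien and Kortchemski [5].

Gao and Wormald [12] found the limit law for planar *maps*, and Kang and Missethan [14] studied planar graphs with a prescribed number of edges. To our knowledge, the limit law was not known for any of the nine classes.

### New results

**Theorem 1.** *For each of the nine classes there is $\varepsilon>0$ such that the following hold.*

1. *Let $k_0=\lceil(1-\varepsilon)c\log n\rceil$, and let $\Pi_k$ be independent Poisson variables with means $nd_k$. Then*
$$d_{\rm TV}\big((N_k)_{k\ge k_0},(\Pi_k)_{k\ge k_0}\big)=O(n^{-\varepsilon}).$$
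2. *Uniformly in $k\ge0$,*
$$\mathbb P(\Delta_n<k)=\exp(-n\bar d_k)+O(n^{-\varepsilon}).$$
3. *For each fixed $M$, $\mathbb P(\Delta_n\ge k)\sim1-\exp(-n\bar d_k)$ uniformly in $0\le k\le M\log n$.*

We do not optimise $\varepsilon$. Define
$$m_n=c\log n+bc^{3/2}\sqrt{\log n}+\alpha c\log\log n+c\log\frac{ac^\alpha}{1-q}+\frac{b^2c^2}{2},$$
and let $W$ be a standard Gumbel variable, so that $\mathbb P(W\le u)=\exp(-e^{-u})$.

**Corollary 2.** *For each of the nine classes, $d_{\rm TV}(\Delta_n,\lfloor m_n+cW\rfloor)\to0$. All moments of $\Delta_n-m_n$ are bounded, $\operatorname{Var}\Delta_n=\operatorname{Var}\lfloor m_n+cW\rfloor+o(1)$, and*
$$\mathbb E\Delta_n=m_n+c\gamma-\tfrac12-c\sum_{j\in\mathbb Z\setminus\{0\}}\Gamma(-2\pi ijc)\,e^{2\pi ijm_n}+o(1),$$
*where $\gamma$ is Euler's constant.*

### Method

The method of moments would require generating functions with arbitrarily many marked vertices. We need only two marked vertices.

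In Section 6 we find edges that can be switched on and off freely, and show that a vertex of large degree has many of them. Given the rest of the graph, the large degrees are exactly independent, so their counts are approximately mixed Poisson.

It remains to show that the random Poisson parameters are concentrated. This needs a sharp estimate for the degrees of two vertices. We obtain it without locating the singularities in the degree variables: we prove a qualitative analyticity property (Section 4) and interpolate it with a probabilistic upper bound (Section 3).

## 2. Notation and quoted results

Let $g_n$ count the graphs of the class on $n$ vertices, and let $G(x)=\sum g_nx^n/n!$ have radius of convergence $x_0$. Put $d_{n,k,\ell}=\mathbb P(\deg1=k,\ \deg2=\ell)$ and
$$G^\bullet(x,w)=\sum_{n,k}g_nd_{n,k}\frac{x^{n-1}}{(n-1)!}w^k,\qquad G^{\bullet\bullet}(x,w,t)=\sum_{n,k,\ell}g_nd_{n,k,\ell}\frac{x^{n-2}}{(n-2)!}w^kt^\ell .$$
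Variables used as subscripts denote partial derivatives.

Within a family, we write $B,R$ in place of $G,x_0$ for the 2-connected class, which includes $K_2$. We write $C,\rho$ for the connected class, and put $\xi=xC'(x)$. The block decomposition gives [9, Lemma 2.3]
$$\xi=xe^{B'(\xi)},\qquad C^\bullet(x,w)=e^{B^\bullet(\xi,w)},\tag{2.1}$$
$$C^{\bullet\bullet}(x,w,t)=C^\bullet(x,w)C^\bullet(x,t)\Big(B^{\bullet\bullet}(\xi,w,t)+x\xi'B_x^\bullet(\xi,w)B_x^\bullet(\xi,t)\Big).\tag{2.2}$$
For the class of all graphs in the family,
$$G=e^C,\qquad G^\bullet=e^CC^\bullet,\qquad G^{\bullet\bullet}=e^C\big(C^{\bullet\bullet}+C^\bullet(x,w)C^\bullet(x,t)\big).\tag{2.3}$$

A *network* is a connected graph with two ordered unlabelled poles that becomes a 2-connected member of the family when the poles are made adjacent. Let $D(w)=D(x,w)$ be the exponential generating function of networks, with $x$ marking internal vertices and $w$ the degree of the first pole. Put $E(x)=D(x,1)$.

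Besides (1.1), we use the following published facts.

**(Q1)** [1, 3, 13] We have $g_n/n!\sim \mathrm{const}\cdot x_0^{-n}n^{-\nu/2-1}$, with $\nu=5$ in the planar family and $\nu=3$ otherwise. The only singularity of $G$ on $|x|=x_0$ is $x_0$.

**(Q2)** [3] In the SP and outerplanar families, $\xi(\rho)<R$. The series $B'$ and $\xi$, and $E$ in the SP case, each have a unique dominant singularity, at $R$, $\rho$ and $R$ respectively. Near this point $x_*$ they have the form $f_1(x)-f_2(x)\sqrt{1-x/x_*}$ with $f_1,f_2$ analytic.

**(Q3)** [1, 13, 19] Define power series $r(x,z)$, $s(x,z)$ and $T_0(x,z)$ by
$$r=xz(1+s)^2,\qquad s=z(1+r)^2,\tag{2.4}$$
$$2T_0=\frac z{1+z}-\frac{xz^2}{1+xz}-\frac{s(1+s)^2}{(1+r+s)^3}.\tag{2.5}$$
The series $T_0$ counts 3-connected planar graphs with a directed root edge deleted, by internal vertices and edges. In the planar family,
$$E=\Phi(x,E),\qquad\Phi(x,z)=2\exp\Big(\frac{xz^2}{1+xz}+T_0(x,z)\Big)-1.\tag{2.6}$$

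For $x>0$ let $\tau(x)$ be the radius of convergence of $r$ and $s$ in $z$. It is analytic and decreasing. With $Z=\sqrt{1-z/\tau(x)}$, the series $r,s$ are analytic functions of $(x,Z)$ near $(R,0)$; see also [6, §2.2].

The only dominant singularity of $E$ is $R$, and
$$E(R)=\tau(R),\qquad E'(R)<\infty,\qquad\xi(\rho)=R,\qquad RB''(R)<1.$$
Finally, $B(x)=\Theta(x,E)+\frac{x^2}2\int_0^ET_0(x,z)\,dz$, where $\Theta$ is analytic at all pairs of positive reals.

**(Q4)** [9, Lemmas 2.1 and 2.2; 8, §4] Put $\lambda=(1-x-\sqrt{1-6x+x^2})/2$. In the outerplanar family, $R=3-2\sqrt2$,
$$B^\bullet=xw+\frac{xw^2\lambda}{2(1-\lambda w)},\qquad(1-\lambda w)^2(1-\lambda t)^2B^{\bullet\bullet}\in\mathbb C(x,\lambda)[w,t].$$
In the SP family, $D(R,w)$ has radius of convergence $1/q$, where $q$ is the constant of the 2-connected class.

**(Q5)** For fixed $k$, $N_k/n\to d_k$ in probability for connected and 2-connected SP and outerplanar graphs [7]. The same holds for connected planar graphs, by Stufler's quenched local limit theorem [22, Theorem 1.1]; see also [20].

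## 3. Tame series and a uniformity lemma

Put $X=\sqrt{1-x/x_0}$. The disc $|x|\le x_0$ corresponds to the compact set
$$K=\{X:\operatorname{Re}X\ge0,\ |1-X^2|\le1\},$$
which is star-shaped about $0$. Call a power series in $x$ *regular* (with respect to $x_0$) if, as a function of $X$, it extends holomorphically to a neighbourhood of $K$.

**Lemma 3.** *For every class, $G$ is regular. In every family, $\Xi=\sqrt{1-\xi/R}$ is regular with respect to $\rho$. In the SP and planar families, $E$ is regular with respect to $R$. In the planar family, so are $\hat r=r(x,E(x))$ and $\hat s=s(x,E(x))$.*

*Proof.* Integration preserves regularity, since $dx=-2x_0X\,dX$. So the SP and outerplanar cases follow from (Q2).

Consider the planar family. If $|x|\le R$ and $x\ne R$, then $|E(x)|<\tau(R)$, so $\hat r,\hat s$ are analytic at $x$. Similarly, $|\xi(x)|<R$ if $|x|\le\rho$ and $x\neq\rho$. By (Q1) and (Q3), only the point $X=0$ needs attention.

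The function $\Psi(x,Z)=\Phi(x,z)-z$, where $z=\tau(x)(1-Z^2)$, is analytic at $(R,0)$. Let $x\uparrow R$ with $z=E(x)$. Since $0<E'(R)<\infty$, we have $Z/X\to\kappa$ for some $\kappa>0$. By (2.6), $1-\Phi_z=\Phi_x/E'$, and this stays between a positive constant and $1$. Hence $\Psi_Z=2\tau Z(1-\Phi_z)$ has exact order $X$, and $\Psi(R,0)=\Psi_Z(R,0)=0$.

It follows that $X^{-2}\Psi(R(1-X^2),XY)$ is analytic in $(X,Y)$ at $(0,\kappa)$, vanishes there, and has nonzero $Y$-derivative there. By the implicit function theorem, $Z$ is analytic in $X$. By (Q3), so are $E,\hat r,\hat s$ and $B$.

Now let $X=\sqrt{1-x/\rho}$. The equation $x=\xi e^{-B'(\xi)}$ becomes $X^2=(1-RB''(R))\Xi^2+O(\Xi^3)$, with a right side analytic in $\Xi$. Taking square roots and inverting shows that $\Xi$ is analytic in $X$, with $\Xi'(0)\ne0$. Hence $\xi$, $C$ and $e^C$ are regular. ∎

Let $\Omega$ be a connected open subset of $\mathbb C$ or $\mathbb C^2$, and let $h\not\equiv0$ be holomorphic on $\Omega$. A series $F=\sum f_{k\ell}w^kt^\ell$ is *controlled by $h$* if:

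* every $f_{k\ell}$ is meromorphic on $\Omega$ and holomorphic on $\{h\ne0\}$;
* for each compact $L\subset\{h\neq0\}$ there is $A$ with $\sup_L|f_{k\ell}|\le A^{k+\ell+1}$ for all $k,\ell$.

The second condition says that $F$ defines a holomorphic function near $\{h\ne0\}\times\{(0,0)\}$.

We call $F$ **tame** if its coefficients are functions of $X$ and it is controlled on some neighbourhood of $K$. We call $F$ **rationally tame** if its coefficients lie in $\mathbb C(r,s)$ and it is controlled on $\mathbb C^2$ by a polynomial in $r,s$. By (2.4), $x,z\in\mathbb C(r,s)$, and $\partial_z$ is a combination of $\partial_r$ and $\partial_s$ with rational coefficients.

**Lemma 4.** *Both kinds of tameness are preserved by the following operations, where "$\ne0$" means "not identically zero":*

* *sums, products, $1/F$ when $F(0,0)\ne0$, and $e^F$ when $F(0,0)=0$;*
* *substituting, for $w$ and $t$, series of the same kind without constant term;*
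* *differentiation in any variable, integration from $0$ in $w$, and forming $(F(w)-F(t))/(w-t)$;*
* *solving $F(w,t(w))=0$ with $t(0)=0$, when $F(0,0)=0$ and $F_t(0,0)\ne0$.*

*Proof.* Each coefficient of the result is obtained from finitely many input coefficients by field operations and differentiation. So it is meromorphic, respectively rational. Multiply together the controlling functions of the inputs and, where relevant, a numerator of $F(0,0)$ or of $F_t(0,0)$. Where this product is nonzero, each operation takes holomorphic germs to holomorphic germs. ∎

The next proposition is proved in Section 4.

**Proposition 5.** *For each of the nine classes, $G^\bullet$ and $G^{\bullet\bullet}$ are tame.*

Tameness gives only an unspecified exponential bound. The following lemma improves it to almost the bound that holds at the single point $x=x_0$.

**Lemma 6 (uniformity).** *Let $p_{n,k}$ be either $d_{n,k}$ or $d_{n,k,k}$, and put $F_k(x)=\sum_{n\ge2}g_np_{n,k}x^n/n!$. Suppose that $F_k(x_0)=O(\theta_0^k)$. Then $p_k=\lim_np_{n,k}$ exists, and for every $\theta>\theta_0$,*
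$$p_k=O(\theta^k),\qquad p_{n,k}=p_k+O(\theta^k/n),$$
*uniformly in $n\ge2$ and $k\ge0$.*

*Proof.* **Step 1: removing poles.** The function $F_k''$ is $[w^k]G_x^\bullet$ or $[w^kt^k]G^{\bullet\bullet}$, a coefficient of a tame series. Let $h$ control that series on $\Omega$. By (Q1),
$$|F_k''(x)|\le G''(|x|)=O\big((1-|x|/x_0)^{-1/2}\big)\qquad(|x|<x_0).$$
Approaching the circle radially, we see that the meromorphic function $XF_k''$ has no pole on $K$.

Choose a bounded star-shaped open set $U\supset K$ such that $\overline U\subset\Omega$ and $h$ has no zero in $\overline U\setminus K$. Every $XF_k''$ is then holomorphic on $\overline U$. It is $O(A^k)$ on $\partial U$ for some $A>\theta$, and hence on $U$ by the maximum principle. Integrating twice with $dx=-2x_0X\,dX$ shows that $F_k$ is holomorphic and $O(A^k)$ on $U$.

**Step 2: interpolation.** This is the classical Bernstein ellipse argument. Since $F_k$ has nonnegative coefficients, $F_k=O(\theta_0^k)$ on $K$.

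Every point of $K$ lies on a nondegenerate segment $I\subset K$. Let $\varphi(\zeta)$ be an affine function of $\zeta+\zeta^{-1}$ mapping the unit circle onto $I$. Choose $L>1$ such that $\varphi$ maps $\{1\le|\zeta|\le L\}$ into $U$. For $0<\sigma<1$, Hadamard's three-circles theorem gives
$$F_k(\varphi(\zeta))=O\big((\theta_0^{1-\sigma}A^\sigma)^k\big)\qquad(1\le|\zeta|\le L^\sigma).$$
Taking $\sigma$ small, we get $F_k=O(\theta^k)$ on an open ellipse containing $I$. By compactness, $F_k=O(\theta^k)$ on a fixed neighbourhood of $K$.

**Step 3: transfer.** Write $F_k=\sum_ja_{k,j}X^j$ near $0$. Cauchy's estimate gives $a_{k,j}=O_j(\theta^k)$. We have $a_{k,j}=0$ for odd $j<\nu$, since otherwise singularity analysis would contradict $p_{n,k}\le1$ and (Q1).

So on a fixed slit disc $\{|x|<x_0+\delta\}\setminus[x_0,\infty)$, the function $F_k$ equals a polynomial in $x$ of degree at most $3$, plus
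$$a_{k,\nu}X^\nu+O(\theta^k|X|^{\nu+2}).$$
The constants in the transfer theorem [11] depend only on the domain and the exponent. Hence, for $n\ge4$,
$$[x^n]F_k=x_0^{-n}n^{-\nu/2-1}\Big(\frac{a_{k,\nu}}{\Gamma(-\nu/2)}+O(\theta^k/n)\Big).$$
The same argument applied to $G$ shows that the relative error in (Q1) is $O(1/n)$. Dividing proves the lemma for $n\ge4$. For $n\le3$, the hypothesis gives $p_{n,k}=O(\theta_0^k)$ directly. ∎

## 4. Proof of Proposition 5

To treat planar graphs we need series for 3-connected graphs with two marked vertices. We extract them from nonseparable maps.

### 4.1 Network equations

A *plane network* is a rooted nonseparable planar map with at least two edges, with its root edge deleted. Its poles are the ends of the deleted edge. We count plane networks by ordinary generating functions, with an extra variable $y$ marking edges. In this subsection, "network" means either a graph network or a plane network.

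Besides $D(w)$ and $E=D(1)$, we use three series:

* $D_1(w,t)$ marks the degrees of both poles.
* $D_2(w,t)$ counts networks with a marked internal vertex. Here $w$ marks the degree of the first pole and $t$ that of the marked vertex.
* $D_3(t)=D_2(1,t)$.

A marked vertex carries no label and no factor $x$.

A *core* is a 3-connected planar graph with a directed root edge deleted; the ends of that edge are its poles. By the standard decomposition [23, 24], a network is exactly one of the following: an edge, a series network, a parallel network, or an *h-network*, obtained by substituting networks for the edges of a core.

Let $S,S_1,S_2,S_3$ and $H,H_1,H_2,H_3$ be the analogues of $D,D_1,D_2,D_3$ for series networks and h-networks. A series network is uniquely a non-series network followed by a network. A marked vertex lies in the first part, at the junction, or in the second part. Therefore
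$$\begin{aligned}(1+xE)S(w)&=xED(w),\\(1+xE)S_1&=xD(w)D(t),\\(1+xE)S_2&=xED_2+(D_1-S_1)D(t)+x(D(w)-S(w))D_3,\\(1+xE)^2S_3&=D(t)^2+xE(2+xE)D_3.\end{aligned}\tag{4.1}$$

Let $T(w)$, $T_1(w,t)$ and $T_3(t)$ be the analogous exponential generating functions of cores, with $z$ marking edges. Thus $T(1)=T_0$ and $T(w)=O(w^2)$. Let $T_2(w,t)$ count cores whose marked internal vertex is *not* adjacent to the first pole.

If the marked vertex is adjacent to the first pole, we can re-root at the edge joining them. So such cores, with the weight $zwt$ of that edge omitted, are counted by $\partial_wT_1/(xz)$.

Set $z=E$, $\omega=D(w)/E$ and $\omega'=D(t)/E$. Then
$$\begin{aligned}H&=\chi T(\omega),\qquad H_1=\chi T_1(\omega,\omega'),\qquad H_3=\chi\big(T_3(\omega')+(\partial_zT_0)D_3\big),\\H_2&=\chi\Big(T_2(\omega,\omega')+\frac{(\partial_wT_1)(\omega,\omega')}{xE}D_1+\frac{T_w(\omega)}ED_2+\Big(T_z(\omega)-\frac{\omega T_w(\omega)}E\Big)D_3\Big).\end{aligned}\tag{4.2}$$
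Here $\chi=0$ for SP graphs and $\chi=1$ for planar graphs. For plane networks $\chi=2$, by Whitney's theorem on embeddings of 3-connected graphs.

The four terms of $H_2$ correspond to the marked vertex being:

1. a core vertex not adjacent to the first pole in the core;
2. a core vertex adjacent to the first pole in the core;
3. internal to a network substituted for an edge at the first pole;
4. internal to a network substituted for any other edge.

### 4.2 Cores

**Lemma 7.** *The series $T,T_1,T_2,T_3$ are rationally tame.*

*Proof.* Throughout this proof, networks are plane networks. Their series lie in $\mathbb Q[x,w,t][[y]]$. A plane network is a nonempty sequence of non-parallel networks, composed in parallel. Hence
$$\begin{aligned}\frac D{1+D}&=yw+S+H,&\frac{D_1}{1+D_1}&=ywt+S_1+H_1,\\\frac{D_2}{(1+D(w))^2}&=S_2+H_2,&\frac{D_3}{(1+E)^2}&=S_3+H_3.\end{aligned}\tag{4.3}$$

We use the Brown–Tutte decomposition [4] in dual form. Identifying the poles of a non-parallel network gives a rooted nonseparable map, possibly a loop, whose root vertex has degree $j\ge2$. Conversely, for each $1\le i<j$, such a map comes from exactly one non-parallel network with pole degrees $(i,j-i)$.

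These maps have generating function $yw^2+xywD(w)$. With a marked non-root vertex they have generating function $ywJ(w,t)$, where $J=tD_1+xD_2$. Consequently
$$\frac{D_1}{1+D_1}=ywt\Big(1+x\frac{D(w)-D(t)}{w-t}\Big),\tag{4.4}$$
$$J(w,t)=tD_1(w,t)+xyw(1+D(w))^2\,\frac{J(w,t)-J(1,t)}{w-1}.\tag{4.5}$$
Putting $t=1$ in (4.4) gives
$$\Big(1-\frac1w\Big)\frac{D(w)}{1+D(w)}=y\big(w-1+xD(w)-xE\big).\tag{4.6}$$

Let $u\in\mathbb Q[x][[y]]$ be the unique solution of $u=1+xyu(1+D(u))^2$, and put $p=D(u)/(1+D(u))$. Differentiate (4.6) in $w$ and set $w=u$. The terms containing $D'(u)$ cancel, leaving $p=yu^2$. Together with the definition of $u$ and (4.6) at $w=u$, this gives
$$y=\frac p{u^2},\qquad xy=\frac{(u-1)(1-p)^2}u,\qquad xE=(u-1)(1-pu).$$
In particular $E=p(1-pu)/(u(1-p)^2)$. Substitution shows that
$$r=\frac{u-1}{1-pu},\qquad s=\frac{pu}{1-pu}$$
solve (2.4) with $z=E$. Since $E=y+O(y^2)$, we may use $(x,z)$ as variables in place of $(x,y)$. The inverse formulas are
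$$u=\frac{1+r+s}{1+s},\qquad p=\frac s{1+r+s}.$$
Thus $x,y,E,u$ and $D(u)$ all belong to $\mathbb C(r,s)$.

We now apply Lemma 4 repeatedly.

* After multiplication by $w$, (4.6) is an implicit equation for $D$ whose $D$-derivative at $w=D=0$ is $-1$. So $D$ is rationally tame.
* By (4.4), $D_1(w,t)$ is rationally tame. By (4.4) with $w=u$, so is the series $D_1(u,t)$.
* Setting $w=u$ in (4.5) cancels $J(u,t)$ and gives $J(1,t)=tD_1(u,t)$.
* Equation (4.5) is now linear in $J(w,t)$, with a coefficient equal to $1$ at $w=0$. So $J(w,t)$ is rationally tame.

Hence $D_2=(J-tD_1)/x$ and $D_3=(J(1,t)-tD(t))/x$ are rationally tame. By (4.1) and (4.3), so are all the series $S,S_i,H,H_i$.

Finally, $\omega=D(w)/E$ has zero constant term and nonzero linear term, so its compositional inverse is rationally tame. Solving (4.2) successively for $T,T_1,T_3,T_2$ proves the lemma. ∎

### 4.3 Graphs

We return to graph networks, first in the planar family.

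The functions $\hat r,\hat s$ are algebraically independent over $\mathbb C$. Indeed, $x,E\in\mathbb C(\hat r,\hat s)$, so a dependence would make $E,\hat r,\hat s$ algebraic over $\mathbb C(x)$. By (2.5) and (2.6), $\log((1+E)/2)$ would then be algebraic. But the logarithm of a nonconstant algebraic function is not algebraic.

So no nonzero polynomial in $r,s$ vanishes identically under the substitution $z=E(x)$. By Lemma 3, this substitution turns rationally tame series into series that are tame with respect to $R$. This applies to $T_0,T,T_1,T_2,T_3$ and their partial derivatives.

In the planar and SP families, the parallel decomposition reads
$$\begin{aligned}1+D&=(1+w)e^{S+H},&1+D_1&=(1+wt)e^{S_1+H_1},\\D_2&=(1+D(w))(S_2+H_2),&D_3&=(1+E)(S_3+H_3).\end{aligned}\tag{4.7}$$
Insert (4.1) and (4.2). The first equation becomes
$$w=(1+D)\exp\Big(-\frac{xED}{1+xE}-\chi T(D/E)\Big)-1=\frac D{1+xE}+O(D^2).$$
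So $D$ is tame, and the second equation shows that $D_1$ is tame.

The equation for $D_3$ is linear, and the coefficient of $D_3$ on its right side vanishes at $x=0$. So $D_3$ is tame. The equation for $D_2$ is also linear. At $w=0$, the coefficient of $D_2$ on its right side is $xE/(1+xE)\ne1$. So $D_2$ is tame.

Distinguishing an edge at the first root, as in [9, §4], gives
$$\partial_wB^\bullet=x\,\frac{1+D}{1+w},\qquad\partial_wB^{\bullet\bullet}=t\,\frac{1+D_1}{1+wt}+x\,\frac{D_2}{1+w}.\tag{4.8}$$
In the second formula, the two terms correspond to the other end of that edge being, or not being, the second root. Both $B^\bullet$ and $B^{\bullet\bullet}$ vanish at $w=0$, so they are tame. In the outerplanar family they are tame by (Q4).

By Lemma 3, the map $X\mapsto\Xi$ is nonconstant and holomorphic near $K$. It maps $K$ into $K$, since $|\xi|\le R$ for $|x|\le\rho$. So substituting $\xi$ for $x$ turns series tame with respect to $R$ into series tame with respect to $\rho$. Equations (2.1)–(2.3) now prove Proposition 5 for the remaining classes. ∎

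## 5. The degrees of one and two vertices

**Proposition 8.** *For every $\theta>q$, uniformly in $n\ge 2$ and $k\ge0$,*
$$d_{n,k}=d_k+O(\theta^k/n).$$
*In particular, $\sup_n\mathbb E\,w^{\deg1}<\infty$ for $1\le w<1/q$.*

*Proof.* In Lemma 6 we have $F_k(x_0)\le x_0[w^k]G^\bullet(x_0,w)$. So it suffices to show that $G^\bullet(x_0,w)$ has radius of convergence at least $1/q$.

Consider a connected class. Count the graphs in which vertex $1$ is incident with a bridge whose removal leaves vertex $1$ with degree $k$, in a component of order $j+1<n/2$. Such a bridge is unique. The proportion of these graphs is
$$[x^jw^k]C^\bullet\cdot\frac{(n-1)!}{(n-1-j)!}\cdot\frac{(n-1-j)g_{n-1-j}}{g_n},$$
which tends to $\rho^{j+1}[x^jw^k]C^\bullet$ by (Q1). Summing over $j$ gives $\rho\,[w^k]C^\bullet(\rho,w)\le d_{k+1}$. By (1.1) and (2.3), this settles the connected and unrestricted classes.

For 2-connected planar graphs, $B^\bullet(R,w)$ is coefficientwise at most $e^{B^\bullet(R,w)}=C^\bullet(\rho,w)$, and $q$ is the same for both classes [8]. For the other two 2-connected classes, use (Q4) and (4.8), noting that $\lambda(R)=\sqrt2-1$ in the outerplanar case. ∎

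**Lemma 9.** *In all nine classes, $d_{n,k,\ell}\to d_kd_\ell$ for fixed $k,\ell$.*

*Proof.* For the five classes in (Q5), this follows by bounded convergence from $d_{n,k,\ell}=\mathbb E[N_kN_\ell]/n^2+O(1/n)$.

In any class, Steps 1 and 3 of Lemma 6 apply to each single coefficient of $G^{\bullet\bullet}$. Hence the limits $d_{k,\ell}=\lim_n d_{n,k,\ell}$ exist. Put $P(w)=\sum d_kw^k$ and $P(w,t)=\sum d_{k,\ell}w^kt^\ell$, and let $\langle\cdot\rangle$ extract the coefficient of $X^{\nu-4}$. The same steps give the formal identities
$$\langle G_x^\bullet\rangle=\langle G''\rangle P(w),\qquad\langle G^{\bullet\bullet}\rangle=\langle G''\rangle P(w,t),\qquad\langle G''\rangle\ne0.\tag{5.1}$$
They also show that $G$ and $G^\bullet$ contain no odd power of $X$ below $X^{\nu-2}$. By (2.3), a connected class and the corresponding unrestricted class therefore have the same $P(w,t)$.

It remains to treat 2-connected planar graphs. We expand at $x=\rho$, where $\langle\cdot\rangle$ is the $X$-derivative at $0$. Write $P_B,P_C$ for the series of the 2-connected and connected classes. Put $\kappa=\langle B''(\xi)\rangle\ne0$ and $\mu=\rho\,\xi'(\rho)$. By (5.1),
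$$\langle B_x^\bullet(\xi,w)\rangle=\kappa P_B(w),\qquad\langle B^{\bullet\bullet}(\xi,w,t)\rangle=\kappa P_B(w,t).$$
We have $\langle\xi\rangle=\langle C^\bullet\rangle=0$ and $x\xi'=\xi/(1-\xi B''(\xi))=\xi+x^2C''$. Hence $\langle x\xi'\rangle=\kappa\mu^2$ and $\langle C''\rangle=\kappa\mu^2/\rho^2$.

Let $f(w)=P_B(w)+\mu B_x^\bullet(R,w)$. Applying $\langle\cdot\rangle$ to $C_x^\bullet=C^\bullet B_x^\bullet(\xi,w)\xi'$ and to (2.2) yields
$$P_C(w)=\frac\rho\mu C^\bullet(\rho,w)f(w),$$
$$P_C(w,t)=\frac{\rho^2}{\mu^2}C^\bullet(\rho,w)C^\bullet(\rho,t)\big(P_B(w,t)-P_B(w)P_B(t)+f(w)f(t)\big).$$
We already know that $P_C(w,t)=P_C(w)P_C(t)$. Therefore $P_B(w,t)=P_B(w)P_B(t)$. ∎

## 6. Switches

A *frame with hub $v$* in a graph $\mathsf G$ is a path $u_{-4}u_{-3}\cdots u_4$ in $\mathsf G-v$, taken up to reversal, such that:

* the *interior* vertices $u_{-3},\dots,u_3$ have degree $2$ in $\mathsf G-v$;
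* $v$ is adjacent to $u_{\pm1}$ and $u_{\pm4}$, and is not adjacent to $u_{\pm2}$ or $u_{\pm3}$.

We call $u_0$ the *centre* and the pair $vu_0$ a *switch*. The switch is *on* if it is an edge and *off* otherwise.

Three facts are immediate.

**(a)** A hub has degree at least $4$. An interior vertex has degree at most $3$.

**(b)** A centre has no neighbour of degree $2$, whereas every $u_i$ with $i\ne0$ has one.

**(c)** A centre determines its frame and hub. Indeed, $u_{\pm1}$ are its neighbours of degree $3$, the hub is the only neighbour of $u_1$ of degree at least $4$, and the rest of the path is forced.

**Lemma 10.** *Changing the state of a switch preserves membership in each of the nine classes, and preserves the set of switches.*

*Proof.* A switch is a chord of the cycle $vu_{-1}u_0u_1$. Deleting it preserves connectivity, 2-connectivity and membership in each family. Now suppose it is off, and add it.

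*Planar graphs.* Since $u_1$ has degree $3$, the edges $u_1v$ and $u_1u_0$ are consecutive in any embedding. Draw $vu_0$ alongside them.

*Outerplanar graphs.* In an outerplanar embedding, the induced cycle $vu_{-1}u_0u_1$ bounds an inner face. Draw the chord in that face.

*SP graphs.* A cycle of $\mathsf G-v$ through $u_0$ would contain the whole frame. It would then contain four neighbours of $v$, giving a $K_4$ minor. So $u_{-1}$ and $u_1$ lie in different components of $\mathsf G-\{v,u_0\}$. Hence $\mathsf G+vu_0$ is obtained from the 4-cycle with its chord by gluing subgraphs of $\mathsf G$ along the edges $vu_{-1}$ and $vu_1$. Gluing along an edge creates no $K_4$ minor.

For the second assertion, fix a frame. Its defining conditions involve only the pairs $vu_{\pm4}$ and the pairs, other than $vu_0$, that contain an interior vertex. Suppose such a pair were a switch. By (a), its centre would be some $u_i$. By (b), $i=0$. By (c), the pair would be $vu_0$, a contradiction.

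So changing a switch destroys no frame. Applying this to the reverse change shows that it creates none. ∎

Let $\mathcal F$ be the $\sigma$-field generated by the graph obtained from $\mathsf G_n$ by turning all switches off. Let $\beta_v$ be the degree of $v$ in that graph, and $\sigma_v$ the number of switches with hub $v$.

By Lemma 10, given $\mathcal F$, the states of the switches are independent fair coins. A centre always has degree at most $3$. Any other vertex $v$ has degree $\beta_v+\operatorname{Bin}(\sigma_v,\frac12)$, and different hubs use disjoint sets of coins. Thus
$$\text{given }\mathcal F,\text{ the variables }\deg(v)\mathbf 1_{\{\deg v\ge4\}},\ 1\le v\le n,\text{ are independent.}\tag{6.1}$$

The next lemma is a pattern theorem at a single vertex. Its double counting is in the spirit of [15, 18].

**Lemma 11.** *There is $\delta>0$ such that, for all $n\ge2$ and $k\ge1$,*
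$$\mathbb P(\deg1\ge k,\ \sigma_1\le\delta k)\le2^{-\lfloor\delta k\rfloor}\sup_N\mathbb P(\deg_{\mathsf G_N}1\ge k).$$

*Proof.* Let $vu$ be an edge of a graph $\mathsf G$ in the class. We construct a graph $\mathsf G'$ in the class with eight new vertices $u_{-3},\dots,u_4$, which together with $u_{-4}=u$ form a frame $Q$ with hub $v$.

In the planar and SP families, simply add the new path and the edges $vu_{-1},vu_1,vu_4$. This glues a 2-connected outerplanar graph along $vu$, so it preserves the class.

In the outerplanar family, draw $\mathsf G$ with its vertices on a circle and its edges as noncrossing chords. The chord $vu$ splits the other vertices into two arcs, with no edge between them. Replace $u$ by nine consecutive points forming $Q$, and join $v$ to $u_{\pm1}$ and $u_{\pm4}$. Attach the old neighbours of $u$ in each arc to the end of $Q$ next to that arc. The drawing stays noncrossing and connectivity is preserved. So is 2-connectivity, which is equivalent to all cyclically consecutive points being adjacent.

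In both constructions the degree of $v$ increases, and the edges of $Q$ are bridges of $\mathsf G'-v$. Contracting $Q$ to $u$ and merging parallel edges recovers $\mathsf G$.

We claim that $\sigma_v$ increases by at most $63$. A frame of $\mathsf G'$ with hub $v$ whose interior avoids $Q$ has at most one end on $Q$, by the bridge property. It therefore contracts to a frame of $\mathsf G$ with the same centre. Also, each of the nine vertices of $Q$ is interior to at most seven frames with hub $v$, since the centre is reached from it in at most three steps along vertices of degree $2$ in $\mathsf G'-v$. This proves the claim.

Put $\phi_n(j)=\mathbb P(\deg1\ge k,\ \sigma_1\le j)$. Apply the construction with $v=1$, fixing one $\mathsf G'$ for each pair $(\mathsf G,u)$. There are at least $k$ choices of $u$. There are at least $n^8$ ways to label the new vertices from $\{2,\dots,n+8\}$, with the old vertices relabelled in increasing order. The resulting graph and its directed frame $Q$ determine $\mathsf G$ and all these choices. Hence
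$$kn^8g_n\,\phi_n(j)\le2(j+63)\,g_{n+8}\,\phi_{n+8}(j+63).$$

By (Q1), $g_{n+8}\le An^8g_n$ for some constant $A$. Take $\delta=1/(256A)$ and $m=\lfloor\delta k\rfloor$. Iterate the inequality $m$ times, starting from $j=m$. Each step contributes a factor at most $2A\cdot64m/k\le\frac12$. ∎

Put $\pi_v(k)=\mathbb P(\deg v\ge k\mid\mathcal F)$. Its second moment decays at a strictly faster exponential rate than $\bar d_k$.

**Proposition 12.** *There is $\eta\in(0,1)$ such that $\mathbb E\,\pi_1(k)^2=O(q^{(1+2\eta)k})$, uniformly in $n\ge2$ and $k\ge4$.*

*Proof.* Fix $w\in(q^{-1/2},q^{-1})$. If vertex $1$ is a centre, then $\pi_1(k)=0$. Otherwise, Markov's inequality applied to $w^{\deg(1)/2}$ gives
$$\pi_1(k)^2\le w^{-k}w^{\beta_1}\Big(\frac{1+\sqrt w}2\Big)^{2\sigma_1}=w^{-k}\,\vartheta(w)^{\sigma_1}\,\mathbb E[w^{\deg1}\mid\mathcal F],$$
where $\vartheta(w)=(1+\sqrt w)^2/(2+2w)$. This function decreases for $w\ge1$, so $\vartheta(w)\le\vartheta_0:=\vartheta(q^{-1/2})<1$.

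Use this bound on the event $\{\sigma_1>\delta k\}\in\mathcal F$. On its complement use $\pi_1(k)^2\le\pi_1(k)$ and Lemma 11. By Proposition 8,
$$\mathbb E\,\pi_1(k)^2=O_w\big(w^{-k}(\vartheta_0^{\delta k}+2^{-\delta k})\big).$$
Neither $\delta$ nor $\vartheta_0$ depends on $w$. Choosing $w$ close enough to $1/q$ proves the claim. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

Take $\eta$ from Proposition 12, and put $\theta=q^{(1+\eta)/2}>q$ and $\varepsilon=\eta/4$. Then
$$n\theta^{2k_0}\le n^{1-(1+\eta)(1-\eta/4)}\le n^{-2\varepsilon}.\tag{7.1}$$
We assume that $n$ is large enough that $k_0\ge4$.

**Concentration of the conditional means.** For $k\ge4$, (6.1), the Cauchy–Schwarz inequality and symmetry give
$$d_{n,k,k}\le\mathbb E[\pi_1(k)\pi_2(k)]\le\mathbb E\,\pi_1(k)^2=O(q^{(1+2\eta)k}).$$
Since $G(x_0)<\infty$, Lemma 6 applies with $\theta_0=q^{1+2\eta}<\theta^2$. Together with Lemma 9 it gives
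$$d_{n,k,k}=d_k^2+O(\theta^{2k}/n).$$
By Proposition 8, also $d_{n,k}^2=d_k^2+O(\theta^{2k}/n)$.

Let $\Lambda_k=\mathbb E[N_k\mid\mathcal F]$. By (6.1),
$$\operatorname{Var}\Lambda_k\le n(n-1)d_{n,k,k}+n\,\mathbb E\,\pi_1(k)^2-n^2d_{n,k}^2=O(n\theta^{2k})\qquad(k\ge4).\tag{7.2}$$

**Part 1.** We use Le Cam's coupling [16], conditionally on $\mathcal F$. By (6.1), the vertices contribute independently to $(N_k)_{k\ge k_0}$. Vertex $v$ contributes a Bernoulli number of points, with mean $\pi_v(k_0)$, and the point is marked with its degree.

Replace this Bernoulli number by a Poisson number with the same mean, with independent marks of the same law. This costs at most $\pi_v(k_0)^2$ in total variation. After all the replacements, the counts are conditionally independent Poisson variables with means $\Lambda_k$.

The total variation distance between two Poisson laws is at most the difference of their means. So the distance in Part 1 is at most
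$$n\,\mathbb E\,\pi_1(k_0)^2+\sum_{k\ge k_0}\Big(\sqrt{\operatorname{Var}\Lambda_k}+n|d_{n,k}-d_k|\Big)=O\big(n\theta^{2k_0}+\sqrt n\,\theta^{k_0}\big).$$
By (7.1), this is $O(n^{-\varepsilon})$.

**Part 2.** For $k\ge k_0$ this follows from Part 1. By (1.1), $n\bar d_{k_0}=n^{\varepsilon+o(1)}$. By monotonicity, both $\mathbb P(\Delta_n<k)$ and $\exp(-n\bar d_k)$ are therefore $O(n^{-\varepsilon})$ for $k<k_0$.

**Part 3.** If $n\bar d_k\ge n^{-\varepsilon/2}$, use Part 2. Otherwise $k\ge k_0$, and we put $Y=\sum_{j\ge k}N_j$.

Choose $\theta_1\in(q,1)$ with $(\theta_1/q)^{M\log n}\le\sqrt n$. Proposition 8 and (1.1) give
$$\mathbb EY=n\bar d_k+O(\theta_1^k)\sim n\bar d_k.$$
By (6.1), (7.2) and the triangle inequality in $L^2$,
$$\mathbb E[Y(Y-1)]\le\mathbb E\Big[\Big(\sum_{j\ge k}\Lambda_j\Big)^2\Big]=(\mathbb EY)^2+O(nq^{(1+\eta)k})=o(n\bar d_k).$$
The claim follows from $\mathbb EY-\frac12\mathbb E[Y(Y-1)]\le\mathbb P(Y>0)\le\mathbb EY$. ∎

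### Proof of Corollary 2

By (1.1), $\bar d_k\sim\frac a{1-q}k^\alpha e^{b\sqrt k}q^k$. For $k=m_n+O(1)$ we have
$$\sqrt k=\sqrt{c\log n}+\frac{bc}2+o(1),\qquad\log k=\log(c\log n)+o(1).$$
The definition of $m_n$ then gives $n\bar d_k\sim q^{k-m_n}$. For integers $k$,
$$\mathbb P(\lfloor m_n+cW\rfloor<k)=\exp(-q^{k-m_n}).$$
So by Theorem 1(2), the point probabilities of $\Delta_n$ and $\lfloor m_n+cW\rfloor$ differ by $o(1)$ on every bounded window around $m_n$. Since $\lfloor m_n+cW\rfloor-m_n$ is tight, the total variation distance tends to $0$.

Next fix $q_1\in(q,1)$. Since $\bar d_{k+1}/\bar d_k\to q$, we have $\bar d_{k+j}=O(q_1^j\bar d_k)$ uniformly in $k,j\ge0$. Theorem 1(2) therefore gives
$$\mathbb P(|\Delta_n-m_n|\ge j)=O(q_1^j+n^{-\varepsilon}).$$
For $k\ge3c\log n$, Proposition 8 gives
$$\mathbb P(\Delta_n\ge k)=O(nq^{2k/3})=O(q^{k/3}).$$
Together these bounds show that every absolute moment of $\Delta_n-m_n$ is bounded. By uniform integrability, the mean and variance of $\Delta_n$ differ by $o(1)$ from those of $\lfloor m_n+cW\rfloor$.

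Finally, for $u\notin\mathbb Z$,
$$\lfloor u\rfloor=u-\frac12+\sum_{j\ne0}\frac{e^{2\pi iju}}{2\pi ij},$$
and the symmetric partial sums of this series are uniformly bounded. Put $u=m_n+cW$ and take expectations, using $\mathbb EW=\gamma$ and $\mathbb Ee^{itW}=\Gamma(1-it)$. This gives the stated formula for the mean. ∎
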